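# Short Proofs for Communication with Disturbance Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short, self-contained proofs are given for the two basic coding theorems of Bandemer and El Gamal on communication with disturbance constraints: the rate–disturbance region for one constraint, and the inner bound for the deterministic channel with two constraints. In both proofs, the disturbance budget is spent on random lists that are drawn without reference to the messages. For one constraint, ordinary random coding around the listed sequences yields the three inequalities of the region directly. For two constraints, one application of Jensen's inequality counts the outputs that the lists allow and yields zero-error codes. Neither proof uses rate splitting, binning, packing or covering lemmas, or Fourier–Motzkin elimination.

## I. Introduction

Alice has a message for Bob, but her neighbors also hear the transmission and would rather not. If Alice sends $X^n$, the burden on neighbor $j$, who receives $Z_j^n$, is measured by $(1/n)I(X^n;Z_j^n)$. Bandemer and El Gamal [1] asked how fast Alice can communicate when these quantities are limited. They solved the problem for one neighbor, and they gave an inner bound for two neighbors on a deterministic channel.

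The proofs in [1] split the message into parts that index a layered codebook. For one constraint, they use superposition coding [2], the packing lemma, and Fourier–Motzkin elimination. For two constraints, they add Marton coding [3]. Bob must then recover both Marton indices, whose selection depends on the codebook. This is handled by mutual covering, a collision estimate, an independence lemma, and an analysis of five classes of wrong messages. General techniques for such dependence were later developed in [4], [5].

We observe that the layers need not carry parts of the message. Their only task is to keep the neighbors' observations simple, so we draw them first and attach messages afterwards. For one constraint, the codewords become independent draws from a single mixture. For two constraints, the codebook is a maximal set of permitted inputs with distinct outputs. It has no decoding errors, and the dependence problem never arises. The saving is greatest in this second case, since the original proof for one constraint is already fairly short.

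The individual tools are known. Bounding the maximum-likelihood error by Markov's inequality is classical [6]. The Jensen step is the technique of Yassaee, Aref, and Gohari [7], which we use to count outputs rather than to analyze stochastic coders. The two-constraint lists are those of [1] without the bins, and have the form of the Zhang–Berger codebook [8]. Our converse keeps the auxiliary variable of [1] and uses the telescoping form of the identity of Csiszár, Körner, and Marton [9], [10].

The next section states the two theorems, and Sections III and IV prove them independently of each other. We do not revisit the Gaussian results or the two-constraint outer bound of [1].

## II. Definitions and main results

A channel with $K$ disturbance constraints is a memoryless channel $p(y,z_1,\dots,z_K|x)$ on finite alphabets. In a $(2^{nR},n)$ code, a message $M$, uniform on $[1:2^{nR}]=\{1,\dots,\lceil 2^{nR}\rceil\}$, is mapped to an input $X^n$ and is estimated from $Y^n$. A nonnegative tuple $(R,R_{\mathrm d,1},\dots,R_{\mathrm d,K})$ is *achievable* if some sequence of such codes has vanishing probability of error and satisfies
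$$\limsup_{n\to\infty}\ \tfrac1n I(X^n;Z_j^n)\le R_{\mathrm d,j},\qquad j\in[1:K].$$
The *rate–disturbance region* $\mathscr R$ is the closure of the set of achievable tuples. Tuples with $R=0$ are achieved by a single codeword.

Logarithms are in base 2. In the achievability proofs, bold letters denote sequences of length $n$, and $p$ also denotes the $n$-fold product of a pmf $p$.

### A. Rate–disturbance region for a single disturbance constraint

For $K=1$ we omit the index $j$.

**Theorem 1** ([1, Theorem 1]). *The region $\mathscr R$ consists of the nonnegative pairs $(R,R_{\mathrm d})$ that satisfy*
$$R\le I(X;Y),\tag{1}$$
$$R_{\mathrm d}\ge I(X;Z|U),\tag{2}$$
$$R-R_{\mathrm d}\le I(X;Y|U)-I(X;Z|U)\tag{3}$$
*for some pmf $p(u,x)$ with $|\mathcal U|\le|\mathcal X|+1$.*

The proof is in Section III. The slack in (2) pays for a list of cloud centers. Inequality (1) then controls confusion with codewords from other clouds, and (3) controls confusion within a cloud.

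### B. Inner bound for the deterministic channel with two disturbance constraints

Now let $K=2$, with $Y=g(X)$, $Z_1=g_1(X)$, and $Z_2=g_2(X)$.

**Theorem 2** (cf. [1, Theorem 3]). *The region $\mathscr R$ contains every nonnegative triple $(R,R_{\mathrm d,1},R_{\mathrm d,2})$ that satisfies*
$$R\le H(Y),\tag{4}$$
$$R-R_{\mathrm d,j}\le H(Y|Z_j,U),\qquad j=1,2,\tag{5}$$
$$R-R_{\mathrm d,1}-R_{\mathrm d,2}\le H(Y|Z_1,Z_2,U)-I(Z_1;Z_2|U),\tag{6}$$
$$2R-R_{\mathrm d,1}-R_{\mathrm d,2}\le H(Y|Z_1,Z_2,U)+H(Y|U)-I(Z_1;Z_2|U)\tag{7}$$
*for some pmf $p(u,x)$. Moreover, codes with zero probability of error suffice.*

The proof is in Section IV.

*Remark 1.* The statement in [1] also assumes $R_{\mathrm d,1}+R_{\mathrm d,2}\ge I(Z_1;Z_2|U)$, so it follows from Theorem 2. Dropping this assumption does not enlarge the union over $p(u,x)$. If it fails, then (6) gives $R<H(Y|Z_1,Z_2,U)$. Conditioning $p$ on the value of $(U,Z_1,Z_2)$ that leaves $Y$ the most entropy then gives a pmf for which all the conditions hold.

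*Remark 2.* The exact two-constraint regions in [1, Theorem 5 and Corollary 3] are obtained there by specializing the inner bound. Their achievability proofs therefore inherit the simplification.

## III. Proofs for a single disturbance constraint

### A. Achievability proof of Theorem 1

Fix $p(u,x)$ and a pair satisfying (1)–(3), and let $0<\delta<R$. It suffices to achieve $(R-\delta,R_{\mathrm d})$.

*Codebook generation.* Let $L=\lceil 2^{n(R_{\mathrm d}-I(X;Z|U))}\rceil$. The exponent is nonnegative by (2), so $\log L\le n(R_{\mathrm d}-I(X;Z|U))+1$.

1. Draw centers $\mathbf U(1),\dots,\mathbf U(L)$ independently from $p(\mathbf u)$.
2. Independently for each $m\in[1:2^{n(R-\delta)}]$, draw a label $J_m$ uniformly from $[1:L]$, and then a codeword $\mathbf X(m)$ from $p(\mathbf x|\mathbf U(J_m))$.

Let $\mathcal C$ collect all these variables, and put $\mathbf U=\mathbf U(J_M)$ and $\mathbf X=\mathbf X(M)$. Averaged over $\mathcal C$, the tuple $(\mathbf U,\mathbf X,\mathbf Y,\mathbf Z)$ has the product pmf $p$.

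*Encoding and decoding.* Alice sends $\mathbf X(M)$. Bob chooses a message $m$ that maximizes $p(\mathbf Y|\mathbf X(m))$.

*Analysis of the probability of error.* Condition on $F=(M,J_M,\mathbf U,\mathbf X,\mathbf Y)$, and consider a message $m\ne M$. With probability $1/L$ its label is $J_M$, and its codeword is a fresh draw from $p(\mathbf x|\mathbf U)$. Otherwise its center is independent of $F$, and its codeword is a fresh draw from $p(\mathbf x)$. Hence
$$\mathsf E\big[p(\mathbf Y|\mathbf X(m))\,\big|\,F\big]\le p(\mathbf Y)+p(\mathbf Y|\mathbf U)/L .$$
An error requires $\sum_{m\ne M}p(\mathbf Y|\mathbf X(m))\ge p(\mathbf Y|\mathbf X)$. By Markov's inequality,
$$\mathsf P(\text{error}\,|\,F)\le 2^{n(R-\delta)}\frac{p(\mathbf Y)}{p(\mathbf Y|\mathbf X)}+\frac{2^{n(R-\delta)}}{L}\,\frac{p(\mathbf Y|\mathbf U)}{p(\mathbf Y|\mathbf X)} .$$
By the law of large numbers, $(1/n)\log$ of the two terms converges in probability to
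$$R-\delta-I(X;Y)\qquad\text{and}\qquad R-\delta-R_{\mathrm d}+I(X;Z|U)-I(X;Y|U),$$
respectively. Both limits are at most $-\delta$, by (1) and (3). Thus $\mathsf P(\text{error}\,|\,F)\to0$ in probability. Since it is bounded, its mean also tends to zero.

*Analysis of disturbance rate.* Given $\mathcal C$, the center $\mathbf U$ takes at most $L$ values. Therefore
$$
\begin{aligned}
I(\mathbf X;\mathbf Z|\mathcal C)&=H(\mathbf Z|\mathcal C)-nH(Z|X)\\
&\le H(\mathbf U|\mathcal C)+H(\mathbf Z|\mathbf U)-nH(Z|X)\\
&\le \log L+nI(X;Z|U)\ \le\ nR_{\mathrm d}+1 .
\end{aligned}
$$

*Conclusion of the proof.* Choose positive $\varepsilon_n\to0$ such that the mean error probability is at most $\varepsilon_n^2$. By averaging, some codebook $c$, with error probability $P_e(c)$, satisfies
$$\tfrac1n I(\mathbf X;\mathbf Z|\mathcal C=c)+P_e(c)/\varepsilon_n\le R_{\mathrm d}+\tfrac1n+\varepsilon_n .$$
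Both terms on the left are nonnegative. These codebooks therefore meet the disturbance constraint and have $P_e(c)\to0$. ∎

### B. Converse of Theorem 1

Let $(R,R_{\mathrm d})$ be achievable. By Fano's inequality and the disturbance constraint, there are codes and $\varepsilon_n\to0$ with
$$I(X^n;Y^n)\ge n(R-\varepsilon_n),\qquad I(X^n;Z^n)\le n(R_{\mathrm d}+\varepsilon_n).\tag{8}$$
Put $U_i=(Z^{i-1},Y_{i+1}^n)$. With $Q$ uniform on $[1:n]$ and independent of everything else, let $U=(Q,U_Q)$ and $(X,Y,Z)=(X_Q,Y_Q,Z_Q)$. Since the channel is memoryless, $(Y,Z)$ has conditional pmf $p(y,z|x)$ given $(U,X)$.

The pair $(U_i,Z_i)$ consists of the same variables as $(U_{i+1},Y_{i+1})$, so the following sum telescopes:
$$H(Y^n)-H(Z^n)=\sum_{i=1}^n\big(H(U_i,Y_i)-H(U_i,Z_i)\big)=n\big(H(Y|U)-H(Z|U)\big).$$
Also $H(Y^n)\le nH(Y)$ and $H(Z^n)=\sum_iH(Z_i|Z^{i-1})\ge nH(Z|U)$. Subtracting the noise entropies $H(Y^n|X^n)=nH(Y|X)$ and $H(Z^n|X^n)=nH(Z|X)$ gives
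$$
\begin{aligned}
I(X^n;Y^n)&\le nI(X;Y),\\
I(X^n;Z^n)&\ge nI(X;Z|U),\\
I(X^n;Y^n)-I(X^n;Z^n)&=n\big(I(X;Y|U)-I(X;Z|U)\big).
\end{aligned}
$$
By (8), the pair $(R-\varepsilon_n,R_{\mathrm d}+\varepsilon_n)$ satisfies (1)–(3).

To bound $|\mathcal U|$, hold $p(x|u)$ fixed and vary the weights $p(u)\ge0$ while preserving $p(x)$ and $I(X;Z|U)$. These $|\mathcal X|+1$ linear equations include normalization and define a nonempty bounded polytope. The linear function $I(X;Y|U)$ is maximized at a vertex, where at most $|\mathcal X|+1$ weights are nonzero. Moving to that vertex preserves (1)–(3).

Finally, the pmfs with $|\mathcal U|\le|\mathcal X|+1$ form a compact set, on which the right sides of (1)–(3) are continuous. The union of the regions (1)–(3) is therefore closed. It contains $(R,R_{\mathrm d})$, and hence all of $\mathscr R$. ∎

## IV. Proof for two disturbance constraints

Fix $p(u,x)$ and a triple satisfying (4)–(7), and let $0<\delta<R/2$. It suffices to achieve $(R-2\delta,R_{\mathrm d,1},R_{\mathrm d,2})$. Set
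$$R_0=\max\{0,\,R-H(Y|U)\},\qquad R_j=R_{\mathrm d,j}-R_0,\quad j=1,2.$$
By (5), $R_{\mathrm d,j}\ge R-H(Y|U)$, so all three numbers are nonnegative. Let $L_j=\lceil2^{nR_j}\rceil$ for $j=0,1,2$.

*Codebook generation.*

1. Draw $\mathbf U(k)$, $k\in[1:L_0]$, independently from $p(\mathbf u)$.
2. Given these, draw $\mathbf Z_j(k,l)$ from $p(\mathbf z_j|\mathbf U(k))$, independently for all $j\in\{1,2\}$, $k\in[1:L_0]$, and $l\in[1:L_j]$. The sequences $\mathbf Z_j(\cdot,\cdot)$ form *list $j$*.
3. Call an input $\mathbf x$ *permitted* if $g_1(\mathbf x)$ is on list 1 and $g_2(\mathbf x)$ is on list 2. Let $N$ be the number of distinct outputs $g(\mathbf x)$ of permitted inputs. For each such output, keep one permitted input as a codeword.

*Encoding and decoding.* The codewords have distinct outputs, so up to $N$ messages can be sent without error.

*Analysis of disturbance rate.* Receiver $j$ only ever sees entries of list $j$. Its disturbance is thus at most $\log(L_0L_j)\le nR_{\mathrm d,j}+2$, for every realization of the lists.

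*Analysis of the message rate.* It remains to show that $N$ can be large. Write $t=(\mathbf u,\mathbf z_1,\mathbf z_2)$ and $q(t)=p(\mathbf u)p(\mathbf z_1|\mathbf u)p(\mathbf z_2|\mathbf u)$. Note that $q(t)>0$ whenever $p(t)>0$. For $p(t,\mathbf y)>0$, define
$$D(t,\mathbf y)=p(\mathbf y)+\frac{p(\mathbf y|\mathbf u)}{L_0}+\frac{p(\mathbf y|\mathbf u,\mathbf z_1)}{L_0L_1}+\frac{p(\mathbf y|\mathbf u,\mathbf z_2)}{L_0L_2}+\frac{p(t,\mathbf y)}{L_0L_1L_2\,q(t)} .$$

**Lemma 1.** *If $(T,\mathbf Y)\sim p(t,\mathbf y)$, then $\mathsf E[N]\ge\mathsf E[1/D(T,\mathbf Y)]$.*

*Proof.* For an index $a=(k,l_1,l_2)$, let $T_a=(\mathbf U(k),\mathbf Z_1(k,l_1),\mathbf Z_2(k,l_2))$. Each $T_a$ has pmf $q$. Give every output sequence the random weight
$$w(\mathbf y)=\frac1{L_0L_1L_2}\sum_a\frac{p(T_a,\mathbf y)}{q(T_a)} .$$
If $w(\mathbf y)>0$, then $p(T_a,\mathbf y)>0$ for some $a$, so $\mathbf y$ is the output of a permitted input. Hence $\mathsf E[N]\ge\sum_{\mathbf y}\mathsf P\{w(\mathbf y)>0\}$.

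Fix $\mathbf y$. Write the indicator of $\{w(\mathbf y)>0\}$ as $w(\mathbf y)/w(\mathbf y)$, with $0/0=0$, and expand the numerator. By the symmetry of the lists, every index contributes the same expectation as $e=(1,1,1)$. Therefore
$$
\begin{aligned}
\mathsf P\{w(\mathbf y)>0\}&=\mathsf E\left[\frac{p(T_e,\mathbf y)}{q(T_e)\,w(\mathbf y)}\right]\\
&=\sum_t p(t,\mathbf y)\,\mathsf E\left[\frac1{w(\mathbf y)}\,\middle|\,T_e=t\right]
\ \ge\ \sum_t\frac{p(t,\mathbf y)}{\mathsf E[w(\mathbf y)\,|\,T_e=t]},
\end{aligned}\tag{9}
$$
where the sums run over $t$ with $p(t,\mathbf y)>0$, and the last step is Jensen's inequality.

Now condition on $T_e=t$ and consider the term $p(T_a,\mathbf y)/q(T_a)$. The components of $T_a$ that are not shared with $T_e$ are fresh draws. Averaging over them cancels their factors in $q$ and sums them out of $p$. For example, if $k=l_1=1$ and $l_2\neq1$, the conditional mean is
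$$\sum_{\mathbf z_2'}p(\mathbf z_2'|\mathbf u)\,\frac{p(\mathbf u,\mathbf z_1,\mathbf z_2',\mathbf y)}{p(\mathbf u)p(\mathbf z_1|\mathbf u)p(\mathbf z_2'|\mathbf u)}=p(\mathbf y|\mathbf u,\mathbf z_1).$$
The table lists all cases.

| $k$ | $l_1$ | $l_2$ | Fraction of all indices, at most | Conditional mean |
|---|---|---|---|---|
| $\ne1$ | any | any | $1$ | $p(\mathbf y)$ |
| $1$ | $\ne1$ | $\ne1$ | $1/L_0$ | $p(\mathbf y\mid\mathbf u)$ |
| $1$ | $1$ | $\ne1$ | $1/(L_0L_1)$ | $p(\mathbf y\mid\mathbf u,\mathbf z_1)$ |
| $1$ | $\ne1$ | $1$ | $1/(L_0L_2)$ | $p(\mathbf y\mid\mathbf u,\mathbf z_2)$ |
| $1$ | $1$ | $1$ | $1/(L_0L_1L_2)$ | $p(t,\mathbf y)/q(t)$ |

Thus $\mathsf E[w(\mathbf y)\,|\,T_e=t]\le D(t,\mathbf y)$. Substituting in (9) and summing over $\mathbf y$ proves the lemma. ∎

*Conclusion of the proof.* By the law of large numbers, $-(1/n)\log$ of the five terms of $D(T,\mathbf Y)$ converges in probability to
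$$
\begin{gathered}
H(Y),\qquad R_0+H(Y|U),\qquad R_{\mathrm d,1}+H(Y|Z_1,U),\qquad R_{\mathrm d,2}+H(Y|Z_2,U),\\
R_{\mathrm d,1}+R_{\mathrm d,2}-R_0+H(Y|Z_1,Z_2,U)-I(Z_1;Z_2|U),
\end{gathered}
$$
respectively. Each limit is at least $R$. For the first this is (4), for the second it is the choice of $R_0$, and for the next two it is (5). For the last it is (6) if $R_0=0$, and (7) if $R_0=R-H(Y|U)$.

For large $n$, we therefore have $D(T,\mathbf Y)\le5\cdot2^{-n(R-\delta)}$ with probability at least $1/2$. Lemma 1 gives
$$\mathsf E[N]\ge\tfrac1{10}\,2^{n(R-\delta)}\ge\lceil2^{n(R-2\delta)}\rceil$$
for large $n$, so some realization of the lists provides this many codewords. This proves Theorem 2. ∎
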